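\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\V}{\mathbf{V}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A two-point inequality in the abelian Higgs model]
{A two-point inequality for stable solutions in the abelian Higgs model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Badran's theorem that stable solutions of the abelian Higgs equations in $\R^4$ with quadratic energy growth are Bradlow vortices. Minimising the second variation over the perturbation of the connection turns stability into an inequality between the covariant derivatives of the Higgs field at two different points. It forces these derivatives into a fixed isotropic subspace of $\C^4$, from which a constant complex structure can be read off. The same argument classifies stable solutions in $\R^3$ under quadratic, rather than linear, energy growth.
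\end{abstract}

\maketitle

\section{Introduction}

The fields of the abelian Higgs model are a section $u$ of a Hermitian line bundle and a metric connection $\nabla$, with real curvature $F\coloneqq i\nabla^2$. Their self-dual Yang--Mills--Higgs energy is
\begin{equation*}
	E(u,\nabla)\coloneqq\frac12\int e(u,\nabla),\qquad
	e(u,\nabla)\coloneqq|\nabla u|^2+|F|^2+h^2,\qquad
	h\coloneqq\frac12(1-|u|^2).
\end{equation*}
By a \emph{solution} we mean a smooth pair satisfying the Euler--Lagrange system
\begin{equation}\label{eq: EL}
	\nabla^*\nabla u=hu,\qquad d^*F=\langle\nabla u,iu\rangle.
\end{equation}
A solution is \emph{stable} if the second variation of $E$ is nonnegative on compactly supported perturbations.

Pigati and Stern \cite{PS} showed that, after rescaling, solutions of bounded energy concentrate on generalised minimal submanifolds of codimension two. Rigidity theorems for stable minimal surfaces should therefore have counterparts in this model. The one relevant here is due to Micallef \cite{Mic}: in $\R^4$, a complete oriented parabolic stable minimal surface is a holomorphic curve for some orthogonal complex structure $J$. The counterparts of holomorphic curves are the \emph{Bradlow vortices} \cite{Bra}, that is, the pairs satisfying
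\begin{equation}\label{eq: Bradlow}
	(\nabla u)^{0,1}_J=0,\qquad F^{0,2}_J=0,\qquad \Lambda_JF=h.
\end{equation}
These equations are written out in coordinates in Section~\ref{sec: bradlow}.

\medskip

The purpose of this note is to give a simpler proof of the analogue of Micallef's theorem, which was obtained by Badran \cite[Theorem 1]{Bad}.

\begin{theorem}[Badran]\label{thm: main}
	Suppose that $(u,\nabla)$ is a stable solution in $\R^4$ and that there is $C>0$ with
	\begin{equation}\label{eq: growth}
		\int_{B_R}e(u,\nabla)\leq CR^2\qquad\text{for all }R\geq1.
	\end{equation}
	Then \eqref{eq: Bradlow} holds for some constant orthogonal complex structure $J$ on $\R^4$.
\end{theorem}

The part of our argument that uses stability does not depend on the dimension. As a by-product we obtain the following statement, which is \cite[Corollary 1]{Bad} when the energy grows linearly.

\begin{corollary}\label{cor: R3}
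	Every stable solution in $\R^3$ satisfying \eqref{eq: growth} is a two-dimensional Bogomolnyi vortex: in suitable orthonormal coordinates,
	\begin{equation*}
		\nabla_1u+i\nabla_2u=0,\qquad F_{12}=h,\qquad \nabla_3u=0,\qquad F_{13}=F_{23}=0.
	\end{equation*}
\end{corollary}

The paper \cite{Bad} also constructs vortices with a prescribed nodal set. That result is independent of the classification and we do not revisit it. First order equations had earlier been deduced from stability by Bourguignon and Lawson \cite{BL}, for Yang--Mills fields on the four-sphere, and by Cheng \cite{Che}, for the present model on the round two-sphere and on flat two-tori. Badran's test pairs have since been used on three-manifolds by Badran, Guaraco and Halavati \cite{BGH}, and on the three-sphere by Jin \cite{Jin}.

\subsection{Outline of the proof}

Instead of looking for $J$ in the curvature, we study the function of two points
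\begin{equation}\label{eq: K}
	K(x,y)\coloneqq\sum_j\nabla_ju(x)\,\nabla_ju(y).
\end{equation}
There is no complex conjugation in \eqref{eq: K}. Thus $K\equiv0$ means that the vectors $\nabla u(x)\in\C^4$ span an isotropic subspace. By linear algebra, this is the first equation in \eqref{eq: Bradlow} for some constant $J$. The other two equations then follow by commuting derivatives.

To show that $K$ vanishes, consider the gauge-corrected second variation $\Q[\phi,a]$, where $\phi$ perturbs the section and $a$ the connection. Its quadratic part in $a$ is given by the scalar operator $-\Delta+|u|^2$. On a ball, the reduced form $q[\phi]\coloneqq\inf_a\Q[\phi,a]$ is therefore explicit in terms of the Green function $G$ of this operator, and for a cutoff $\eta$ one finds
\begin{equation}\label{eq: outline}
	\sum_k\big(q[\eta\nabla_ku]-q[i\eta\nabla_ku]\big)
	=4\iint G(x,y)\,\eta(x)\eta(y)\,|K(x,y)|^2\,dx\,dy.
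\end{equation}
By translation invariance $q[\eta\nabla_ku]$ is at most a cutoff error, and by stability $q[i\eta\nabla_ku]\geq0$. Since $G>0$, a logarithmic cutoff gives $K\equiv0$.

\medskip

The comparison of $\nabla_ku$ with $i\nabla_ku$, summed in $k$ and combined with a logarithmic cutoff, is taken from \cite{Bad}. There, $i\nabla_ku$ is completed to a test pair by the $k$-th row of $-\sqrt{-F^2}$, and this row is afterwards shown to solve a linear equation. Our change is to start from the solution of that equation, which, up to the cutoff, is the minimiser in the definition of $q$. This removes the following steps of \cite{Bad}: the gradient inequality for the matrix absolute value; the Cauchy--Schwarz argument giving the linear equation; the Liouville theorem for $h-\frac12\operatorname{tr}\sqrt{-F^2}$; and the analysis of the two variable almost complex structures defined by $F^\pm$, with their Bochner formulas. In their place we use the positivity of $G$ and the fact that zeros of holomorphic functions of one variable are isolated.

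Obtaining a complex structure from an isotropic subspace is classical for minimal surfaces, see \cite{Mic}. In that setting Li and Wang \cite{LW} prove holomorphicity through the two-point identity $\partial_zf(p)\cdot\partial_zf(q)=0$, which is the analogue of $K\equiv0$; they derive it from covering stability, using meromorphic test sections. Passing from $\Q$ to $q$ is the usual Schur complement, and the Green function of $-\Delta+|u|^2$ has been used before for pointwise bounds, for instance in \cite{Nag}. To our knowledge, the identity \eqref{eq: outline} is new.

\section{Setting}

The material in this section is standard. We include the computations so that the proof does not rely on any statement from \cite{Bad}.

\subsection{The abelian Higgs framework}

Let $n\in\{3,4\}$. We trivialise the bundle over $\R^n$, so that $u$ is a complex function, $\nabla_j=\partial_j-iA_j$ for a real one-form $A$, and $F_{jk}=\partial_jA_k-\partial_kA_j$. We write
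\begin{equation*}
	u_j\coloneqq\nabla_ju,\qquad \langle z,w\rangle\coloneqq\Re(z\overline w),\qquad
	|F|^2\coloneqq\sum_{j<k}F_{jk}^2,
\end{equation*}
and repeated indices are summed. Then $[\nabla_j,\nabla_k]=-iF_{jk}$, and \eqref{eq: EL} reads
\begin{equation}\label{eq: EL coord}
	-\nabla_j\nabla_ju=hu,\qquad -\partial_jF_{jk}=\langle u_k,iu\rangle.
\end{equation}

Let $\phi$ be a complex function and $a$ a real one-form, both smooth and compactly supported. The second derivative of the energy along $(u+t\phi,A+ta)$ at $t=0$ is
\begin{equation*}
	Q[\phi,a]=\int|\nabla\phi-iau|^2+2a_j\langle iu_j,\phi\rangle+|da|^2+\langle u,\phi\rangle^2-h|\phi|^2.
\end{equation*}
Stability means that $Q\geq0$. It implies that the gauge-corrected form
\begin{equation*}
	\Q[\phi,a]\coloneqq Q[\phi,a]+\int\big(\div a-\langle iu,\phi\rangle\big)^2
\end{equation*}
is nonnegative as well. Integration by parts gives
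\begin{gather*}
	-\int a_j\langle iu,\nabla_j\phi\rangle=\int(\div a)\langle iu,\phi\rangle+a_j\langle iu_j,\phi\rangle,\\
	\int|da|^2+(\div a)^2=\sum_j\int|da_j|^2.
\end{gather*}
Expanding the squares and using $\langle u,\phi\rangle^2+\langle iu,\phi\rangle^2=|u|^2|\phi|^2$, we obtain
\begin{equation}\label{eq: Q}
	\Q[\phi,a]=H[\phi]+\sum_j\int|da_j|^2+|u|^2a_j^2+4a_j\langle iu_j,\phi\rangle,
\end{equation}
where $H[\phi]\coloneqq\int|\nabla\phi|^2+(|u|^2-h)|\phi|^2$. Note that $H[i\phi]=H[\phi]$.

The translations of $\R^n$ give rise to the pairs $\V_k\coloneqq(u_k,F_{kl}\,dx^l)$, for $k=1,\dots,n$.

\begin{lemma}\label{lem: translations}
	For every solution and every real $\eta\in C_c^\infty(\R^n)$,
	\begin{equation*}
		\sum_k\Q[\eta\V_k]=\int|d\eta|^2\big(|\nabla u|^2+2|F|^2\big).
	\end{equation*}
\end{lemma}

\begin{proof}
	By \eqref{eq: Q}, $\Q$ is the quadratic form of the operator
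	\begin{equation*}
		L(\phi,a)\coloneqq
		\begin{pmatrix}
			-\nabla_j\nabla_j\phi+(|u|^2-h)\phi+2ia_ju_j\\[2pt]
			\big(-\Delta a_l+|u|^2a_l+2\langle iu_l,\phi\rangle\big)\,dx^l
		\end{pmatrix},
	\end{equation*}
	where $\Delta=\partial_j\partial_j$. We differentiate \eqref{eq: EL coord}. Commuting derivatives in the first equation,
	\begin{align*}
		-\nabla_j\nabla_ju_k&=\nabla_k(hu)+i(\partial_jF_{jk})u+2iF_{jk}u_j\\
		&=hu_k-\langle u_k,u\rangle u-\langle u_k,iu\rangle iu-2iF_{kj}u_j\\
		&=(h-|u|^2)u_k-2iF_{kj}u_j.
	\end{align*}
	The second equation, together with $\partial_jF_{kl}=\partial_kF_{jl}-\partial_lF_{jk}$, yields
	\begin{equation*}
		-\Delta F_{kl}=\partial_k\langle u_l,iu\rangle-\partial_l\langle u_k,iu\rangle
		=-|u|^2F_{kl}-2\langle iu_l,u_k\rangle.
	\end{equation*}
	These two identities say that $L\V_k=0$. Hence $L(\eta\V_k)=-(\Delta\eta)\V_k-2\partial_j\eta\,\nabla_j\V_k$, with $\nabla_j$ acting as $\partial_j$ on the one-form, and
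	\begin{equation*}
		\Q[\eta\V_k]=-\int\big(\eta\Delta\eta\,|\V_k|^2+\eta\,\partial_j\eta\,\partial_j|\V_k|^2\big)
		=\int|d\eta|^2|\V_k|^2.
	\end{equation*}
	It remains to sum in $k$.
\end{proof}

Finally, let $G_R$ be the Dirichlet Green function of $-\Delta+|u|^2$ on $B_R$. It is integrable on $B_R\times B_R$, and for real $f\in C_c^\infty(B_R)$ the function $w=\int G_R(\cdot,y)f(y)\,dy$ is the solution in $H_0^1(B_R)$ of $(-\Delta+|u|^2)w=f$. As the potential is smooth and nonnegative, the maximum principle gives
\begin{equation}\label{eq: G positive}
	0<G_r(x,y)\leq G_R(x,y)\qquad\text{for distinct }x,y\in B_r\text{ and }r\leq R.
\end{equation}
We will use Dirichlet's principle in the form
\begin{equation}\label{eq: Dirichlet}
	\inf_{v\in C_c^\infty(B_R)}\int|dv|^2+|u|^2v^2+4vf=-4\iint G_R(x,y)f(x)f(y)\,dx\,dy.
\end{equation}
Indeed, the integral on the left equals $\int_{B_R}|d(v+2w)|^2+|u|^2(v+2w)^2-4wf$, and $v$ can approximate $-2w$ in $H^1_0(B_R)$.

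\subsection{The Bradlow equations in coordinates}\label{sec: bradlow}

An orthonormal basis $e_1,\dots,e_4$ of $\R^4$, of either orientation, defines a constant orthogonal complex structure by $Je_1=e_2$ and $Je_3=e_4$. Its K\"ahler form is $dx^1\wedge dx^2+dx^3\wedge dx^4$, the operator $\Lambda_J$ is the contraction with this form, and the vectors of type $(0,1)$ are spanned by $e_1+ie_2$ and $e_3+ie_4$. So the first equation in \eqref{eq: Bradlow} is
\begin{equation}\label{eq: CR}
	u_1+iu_2=0,\qquad u_3+iu_4=0,
\end{equation}
and the other two are
\begin{equation}\label{eq: curvature}
	(F_{13}-F_{24})+i(F_{14}+F_{23})=0,\qquad F_{12}+F_{34}=h.
\end{equation}

\begin{lemma}\label{lem: CR suffices}
	A solution in $\R^4$ with $u\not\equiv0$ that satisfies \eqref{eq: CR} also satisfies \eqref{eq: curvature}.
\end{lemma}

\begin{proof}
	From \eqref{eq: CR} and the first equation in \eqref{eq: EL coord} we get
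	\begin{align*}
		0&=i[\nabla_1+i\nabla_2,\nabla_3+i\nabla_4]u=\big((F_{13}-F_{24})+i(F_{14}+F_{23})\big)u,\\
		0&=(\nabla_1-i\nabla_2)(u_1+iu_2)+(\nabla_3-i\nabla_4)(u_3+iu_4)=(F_{12}+F_{34}-h)u.
	\end{align*}
	It is therefore enough to show that $\{u\neq0\}$ is dense. Fix $p$ with $u(p)\neq0$. On any complex line through $p$, with coordinate $\zeta$, \eqref{eq: CR} gives $\partial_{\overline\zeta}u=\beta u$ for a smooth function $\beta$. On any disc of this line centred at $p$ we can solve $\partial_{\overline\zeta}\gamma=\beta$. Then $e^{-\gamma}u$ is holomorphic on the disc and nonzero at $p$, so its zeros are isolated. Since such discs cover $\R^4$, the density follows.
\end{proof}

\section{Proof of the main result}

\subsection{The two-point inequality}

Recall that $K(x,y)=\sum_ju_j(x)u_j(y)$. The next lemma is the only place where stability is used.

\begin{lemma}\label{lem: two-point}
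	For every stable solution in $\R^n$ and every real $\eta\in C_c^\infty(B_R)$,
	\begin{equation}\label{eq: two-point}
		\iint G_R(x,y)\,\eta(x)\eta(y)\,|K(x,y)|^2\,dx\,dy\leq\frac12\int|d\eta|^2e(u,\nabla).
	\end{equation}
	If moreover \eqref{eq: growth} holds, then $K\equiv0$.
\end{lemma}

\begin{proof}
	For $\phi\in C_c^\infty(B_R;\C)$, let $q[\phi]$ be the infimum of $\Q[\phi,a]$ over all smooth real one-forms $a$ compactly supported in $B_R$. Set $m_j\coloneqq u_j\overline\phi$, so that
	\begin{equation*}
		\langle iu_j,\phi\rangle=-\Im m_j,\qquad\langle iu_j,i\phi\rangle=\Re m_j.
	\end{equation*}
	The components of $a$ are decoupled in \eqref{eq: Q}. Applying \eqref{eq: Dirichlet} to each of them, we find
	\begin{align*}
		q[\phi]&=H[\phi]-4\sum_j\iint G_R(x,y)\,\Im m_j(x)\,\Im m_j(y)\,dx\,dy,\\
		q[i\phi]&=H[\phi]-4\sum_j\iint G_R(x,y)\,\Re m_j(x)\,\Re m_j(y)\,dx\,dy.
	\end{align*}
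	Since $\Re z\Re w-\Im z\Im w=\Re(zw)$, the difference is
	\begin{equation*}
		q[\phi]-q[i\phi]=4\Re\iint G_R(x,y)\,K(x,y)\,\overline{\phi(x)\phi(y)}\,dx\,dy.
	\end{equation*}
	Now take $\phi=\eta u_k$ and sum in $k$. The last factor sums to $\eta(x)\eta(y)\overline{K(x,y)}$, so
	\begin{equation*}
		4\iint G_R(x,y)\,\eta(x)\eta(y)\,|K(x,y)|^2\,dx\,dy=\sum_k\big(q[\eta u_k]-q[i\eta u_k]\big).
	\end{equation*}
	We have $q[i\eta u_k]\geq0$ by stability, and $q[\eta u_k]\leq\Q[\eta\V_k]$ by the definition of $q$. Lemma~\ref{lem: translations} then gives \eqref{eq: two-point}.

	Assume now \eqref{eq: growth}. Fix $r\geq1$ and a nonnegative $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. For $N\geq1$, consider the logarithmic cutoff
	\begin{equation*}
		\eta(x)\coloneqq\frac1N\sum_{s=0}^{N-1}\chi\Big(\frac{x}{2^sr}\Big).
	\end{equation*}
	It is nonnegative, equals $1$ on $B_r$, and is compactly supported in $B_R$ with $R=2^Nr$. The gradients of its summands vanish outside disjoint annuli. Hence \eqref{eq: G positive}, \eqref{eq: two-point} and \eqref{eq: growth} imply
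	\begin{equation*}
		\iint_{B_r\times B_r}G_r|K|^2
		\leq\frac1{2N^2}\sum_{s=0}^{N-1}\frac{\|d\chi\|_\infty^2}{(2^sr)^2}\,C(2^{s+1}r)^2
		=\frac{2C\|d\chi\|_\infty^2}{N}.
	\end{equation*}
	Let $N\to\infty$. As $G_r>0$ and $K$ is continuous, $K$ vanishes on $B_r\times B_r$, and $r$ is arbitrary.
\end{proof}

\subsection{Classification in \texorpdfstring{$\R^4$}{R4}}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
	Let $W\subset\C^4$ be the complex span of the vectors $\nabla u(x)=(u_1(x),\dots,u_4(x))$, for $x\in\R^4$. By Lemma~\ref{lem: two-point}, the complex bilinear form $z\cdot w\coloneqq\sum_jz_jw_j$ vanishes on $W\times W$.

	Choose a basis $w_1,\dots,w_d$ of $W$, empty if $W=\{0\}$, with $w_s\cdot\overline{w_t}=2\delta_{st}$. Write $w_s=e_{2s-1}+ie_{2s}$ with $e_{2s-1},e_{2s}$ real. Since also $w_s\cdot w_t=0$, we have
	\begin{equation*}
		w_s\cdot e_{2t-1}=\delta_{st},\qquad w_s\cdot e_{2t}=i\delta_{st}.
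	\end{equation*}
	Taking real and imaginary parts shows that $e_1,\dots,e_{2d}$ are orthonormal. Complete them to an orthonormal basis of $\R^4$. In this basis every element of $W$, and in particular every $\nabla u(x)$, has the form $(z_1,iz_1,z_2,iz_2)$. This is \eqref{eq: CR}.

	Finally $u\not\equiv0$, for otherwise $e(u,\nabla)\geq\frac14$ everywhere, contradicting \eqref{eq: growth}. By Lemma~\ref{lem: CR suffices}, the pair solves \eqref{eq: Bradlow} for the complex structure given by $Je_1=e_2$ and $Je_3=e_4$.
\end{proof}

\subsection{Classification in \texorpdfstring{$\R^3$}{R3}}

\begin{proof}[Proof of Corollary~\ref{cor: R3}]
	Apply Lemma~\ref{lem: two-point} with $n=3$ and choose $e_1,\dots,e_{2d}$ as above. Now $2d\leq3$, so in a suitable orthonormal basis of $\R^3$ every $\nabla u(x)$ has the form $(z,iz,0)$. That is, $u_1+iu_2=0$ and $u_3=0$. As before, \eqref{eq: growth} excludes $u\equiv0$. Regard the pair as a solution in $\R^4$ that is independent of $x^4$, with $A_4=0$. It satisfies \eqref{eq: CR}, hence \eqref{eq: curvature} by Lemma~\ref{lem: CR suffices}. Since $F_{j4}=0$ for all $j$, this gives $F_{13}=F_{23}=0$ and $F_{12}=h$.
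\end{proof}

\subsection*{On the use of AI} This note, including its argument, was produced by an AI model.

\end{document}
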